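\documentclass[12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{que}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Od}{\mathbb{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Shadowing property, projective subshifts and embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a homeomorphism of finite entropy embeds in every invertible system with the shadowing property and larger entropy if and only if it is a subshift satisfying a lifting condition, which we call projectivity. A minimal subshift is projective exactly when all its continuous cocycles with values in finite groups are coboundaries. In a weakly mixing system the embedding can be chosen to trace a given specification or to approximate a given invariant measure. Thus the orbit closures of regularly recurrent points in the theorems of Li and Oprocha can be prescribed up to conjugacy. We also show that an ergodic system of finite entropy has a strictly ergodic model in every such system if and only if every root of unity is one of its eigenvalues.
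\end{abstract}
\maketitle

\section{Introduction}

In the presence of expansiveness, the shadowing property produces subsystems of a known form. By results of Bowen and Sigmund, a mixing expansive homeomorphism with shadowing has the periodic specification property, and its periodic measures are dense among the invariant ones (see \cite{DGS}). By Krieger's theorem \cite{K82}, a mixing shift of finite type contains every aperiodic subshift of smaller entropy. Without expansiveness a pseudo-orbit can have many tracing points, and periodic points can disappear altogether. Subsystems obtained by tracing are then usually described only through their factors.

Building on \cite{MO}, Li and Oprocha found a substitute for periodic points. They proved that in a weakly mixing system with shadowing every specification is traced by a regularly recurrent point, and that the ergodic measures on orbit closures of such points are dense \cite[Theorem~5.1 and Corollary~5.5]{LO13}. In \cite{LO18} they replaced these orbit closures by odometers, obtained density for transitive systems, and showed that entropy can be prescribed approximately on almost 1-1 extensions of odometers. For expansive systems with shadowing, strictly ergodic subsystems of exactly prescribed entropy were constructed in \cite{AOR,HLTYZ}. In another direction, specification implies that every aperiodic ergodic system of smaller entropy is isomorphic to an invariant measure; see \cite{QS,Bur,CM}. Those embeddings are measurable, and the topological embedding theorem of \cite{Bur} requires the target to be a subshift.

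In this paper we determine which systems are forced by shadowing up to topological conjugacy. Call an invertible zero-dimensional system $Z$ \emph{projective} if its homomorphisms into shifts of finite type lift through all factor maps between shifts of finite type. Section~\ref{sec:proj} gives an intrinsic form of this condition. For minimal $Z$ it says that every continuous cocycle with values in a finite group is a coboundary. Our main result (Theorem~\ref{thm:main}) is that \emph{an invertible system of finite entropy embeds in every invertible system with the shadowing property and larger entropy if and only if it is a projective subshift}. No expansiveness, transitivity or restriction on the dimension is imposed on the target. Non-invertible targets are covered by passing to the natural extension.

The embeddings can be placed with the same freedom as the regularly recurrent points of \cite{LO13}. They can follow a periodically repeated specification (Theorem~\ref{thm:spec}), and all their invariant measures can be kept close to a given one (Theorem~\ref{thm:measure}). Projective Toeplitz subshifts exist with every finite entropy. In particular, \emph{there is one strictly ergodic Toeplitz subshift whose copies carry a dense set of invariant measures in every non-trivial weakly mixing system with shadowing}. These results rest on the fact that pseudo-orbits parametrized by a projective system can be traced continuously and equivariantly (Theorem~\ref{thm:trace}). The case of the universal odometer recovers \cite[Theorem~5.1]{LO13}, together with its refinement in \cite{LO18}.

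One might hope to embed all aperiodic subshifts, or at least to find strictly ergodic models of all aperiodic ergodic systems of smaller entropy. Both statements are false. We construct mixing Cantor systems with shadowing in which every proper subsystem is projective, and hence factors onto the universal odometer (Theorem~\ref{thm:test}). So the odometer factors in \cite{LO13,LO18} cannot be avoided. They are also the only measure-theoretic obstruction: \emph{an ergodic system of finite entropy has a strictly ergodic model in every system with shadowing and larger entropy if and only if all roots of unity are its eigenvalues} (Theorem~\ref{thm:JK}).

Several tools come from earlier work. The approximation of systems with shadowing by shifts of finite type is due to Good and Meddaugh \cite{GM}, and we use the version with finite nets given by Peng \cite{Peng}. Toeplitz models of ergodic systems were constructed by Downarowicz and Lacroix \cite{DL}. Section~\ref{sec:toeplitz} follows their general scheme and adds a correction that trivializes cocycles. Finite group extensions of minimal subshifts are closely related to the profinite groups studied by Almeida and Costa \cite{AC}. The selection of lexicographically least preimages in Section~\ref{sec:forced} goes back to \cite{MPW}.

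\section{Preliminaries}

\subsection{Topological dynamics}
A \emph{system} $(X,f)$ consists of a compact metric space $(X,d)$ and a continuous map $f\colon X\to X$. It is \emph{invertible} if $f$ is a homeomorphism. Its topological entropy is denoted by $h(X)$ or $h(X,f)$. A \emph{subsystem} is a non-empty closed set $Y$ with $f(Y)=Y$. A \emph{homomorphism} is a continuous equivariant map; it is an \emph{embedding} if it is injective and a \emph{factor map} if it is onto. A point $x$ is \emph{regularly recurrent} if each neighborhood of $x$ contains $\{f^{kn}(x):n\ge0\}$ for some $k\geq1$.

The \emph{natural extension} $(\hat X,\hat f)$ is the shift on the space of \emph{full orbits}, that is, of sequences $(x_n)_{n\in\Z}$ with $f(x_n)=x_{n+1}$. We use the metric $\sum_n2^{-|n|}d(x_n,y_n)$ on $\hat X$. The projection $x\mapsto x_0$ induces an affine homeomorphism between the spaces of invariant measures, and this homeomorphism preserves entropy. If $f$ is weakly mixing, then $f$ is onto and $\hat f$ is weakly mixing.

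Let $(Z,S)$ be invertible. A \emph{copy} of $Z$ in $X$ is a subsystem of $X$ whose natural extension is conjugate to $Z$. For invertible $f$ this is just the image of an embedding. In general the copies in $X$ are the projections of the copies in $\hat X$.

A \emph{cyclic partition of order $N$} of $Z$ is a partition into clopen sets $Z_0,SZ_0,\dots,S^{N-1}Z_0$. Its \emph{base} $Z_0$ satisfies $S^NZ_0=Z_0$ and $h(Z_0,S^N)=Nh(Z)$. If $(Z,S)$ is minimal, then so is $(Z_0,S^N)$.

\subsection{Shifts and odometers}
By a \emph{subshift} we mean a system conjugate to a subsystem of a two-sided full shift $(A^\Z,\sigma)$ with $A$ finite. Equivalently, it is an expansive homeomorphism of a zero-dimensional compact metric space. The base of a cyclic partition of order $N$ of a subshift is a subshift under the $N$-th power. We write SFT for a shift of finite type. By passing to higher blocks, any factor map between SFTs can be presented as a one-block map between vertex shifts; see \cite{LM}.

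The \emph{universal odometer} $\Od$ is the map $t\mapsto t+1$ on $\varprojlim\Z/n!\Z$. Its factors are the \emph{odometers}, finite ones included. A \emph{Toeplitz subshift} is an infinite subshift which is the orbit closure of a regularly recurrent point.

\begin{thm}[\cite{K82}]\label{thm:krieger}
A subshift without periodic points embeds in every mixing SFT of larger entropy.
\end{thm}

\begin{cor}\label{cor:krieger}
A subshift $Z$ with cyclic partitions of all orders embeds in every irreducible SFT $\Sigma$ of larger entropy.
\end{cor}
\begin{proof}
Let $N$ be the period of $\Sigma$. Then $\Sigma$ has a cyclic partition of order $N$ whose base $(\Sigma_0,\sigma^N)$ is a mixing SFT. Since $Z$ has no periodic points, the base $(Z_0,S^N)$ of a cyclic partition of order $N$ embeds in $(\Sigma_0,\sigma^N)$. Extend this embedding equivariantly.
\end{proof}

\subsection{The shadowing property}
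A sequence $(x_n)$, indexed by an interval of integers, is a \emph{$\delta$-pseudo-orbit} if $d(f(x_n),x_{n+1})<\delta$ whenever both terms are defined. A finite one is called a \emph{$\delta$-chain}. The system has the \emph{shadowing property} if for each $\eps>0$ there is $\delta>0$ such that every $\delta$-pseudo-orbit $(x_n)_{n\ge0}$ is \emph{$\eps$-traced} by some $y\in X$, meaning that $d(f^n(y),x_n)<\eps$ for all $n\geq 0$. A weakly mixing system is \emph{chain mixing} \cite{RW}: for each $\delta>0$ there is $M_0$ such that any two points are joined by a $\delta$-chain with any prescribed number $n\ge M_0$ of steps.

The following lemma is well known.

\begin{lem}\label{lem:natext}
Suppose that $(X,f)$ has the shadowing property. For each $\eps>0$ there is $\delta>0$ such that every two-sided $\delta$-pseudo-orbit is $\eps$-traced by a full orbit. Moreover, $(\hat X,\hat f)$ has the shadowing property.
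\end{lem}
\begin{proof}
For the first claim, trace the tails $(x_n)_{n\ge-k}$ within $\eps/2$ and take a diagonal limit. For the second, fix $K$ and $\eps$. Since $\hat f$ is invertible, it suffices to consider two-sided pseudo-orbits $(x^{i})_{i\in\Z}$ in $\hat X$. If such a pseudo-orbit is fine enough, then $(x^i_0)_i$ is a $\delta$-pseudo-orbit and $d(x^i_n,x^{i+n}_0)<\eps$ for $|n|\le K$. A full orbit $y$ which $\eps$-traces $(x_0^i)_i$ satisfies $d(y_{i+n},x^i_n)<2\eps$ for all $i$ and all $|n|\le K$.
\end{proof}

\begin{thm}[{\cite[Theorem 8]{GM}}]\label{thm:GM}
An inverse limit of SFTs with surjective bonding maps has the shadowing property.
\end{thm}

\subsection{Invariant measures}
Let $\M_f(X)$ be the space of invariant Borel probability measures. We metrize the weak$^*$ topology on all probability measures by
\[
\D(\mu,\nu)=\sup\Bigl\{\Bigl|\int\xi\,d\mu-\int\xi\,d\nu\Bigr|:\xi\text{ is $1$-Lipschitz}\Bigr\}.
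\]
Balls in this metric are convex. We write $\E_n(x)=\frac1n\sum_{j<n}\delta_{f^j(x)}$. A system is \emph{strictly ergodic} if it is minimal and has only one invariant measure. The first result below is a consequence of Katok's entropy formula.

\begin{thm}[{\cite[Theorem 1.1]{Katok}}]\label{thm:katok}
Let $(X,f)$ be invertible, let $\mu$ be ergodic and let $c<h_\mu(f)$. There is $\rho>0$ such that, for all large $n$, every Borel set of measure at least $1/2$ contains an $(n,\rho)$-separated set with more than $e^{cn}$ points.
\end{thm}

\begin{thm}[{\cite[Theorem B]{LO18}; see also \cite{KLO}}]\label{thm:dense}
Let $(X,f)$ be transitive with the shadowing property. If $\mu\in\M_f(X)$ and $c<h_\mu(f)$, then every neighborhood of $\mu$ contains an ergodic measure of entropy greater than $c$.
\end{thm}

\section{Projective systems and continuous tracing}\label{sec:proj}

In \cite{MO,LO13} a regularly recurrent point is found by tracing a periodic pseudo-orbit at smaller and smaller scales, multiplying the period at each step. In this section we identify the systems that can take the place of the periodic orbit in such a process. Throughout the section $(Z,S)$ is invertible and zero-dimensional.

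\begin{defn}\label{def:proj}
The system $(Z,S)$ is \emph{projective} if for every non-empty finite set $Q$ and every continuous map $z\mapsto c_z$ from $Z$ to the set $Q^Q$ of self-maps of $Q$, each of the equations
\begin{equation}\label{eq:proj}
u(Sz)=c_z(u(z)),\qquad v(z)=c_z(v(Sz))\qquad(z\in Z)
\end{equation}
has a continuous solution $Z\to Q$.
\end{defn}

Taking $Q=\Z/N\Z$ and $c_z(i)=i+1$, we see that a projective system has cyclic partitions of all orders. In particular it has no periodic points.

We may also let the set of states vary. Suppose that non-empty sets $Q_z\subset Q$ and maps $c_z\colon Q_z\to Q_{Sz}$ are locally constant in $z$. Order $Q$, and extend $c_z$ by sending $Q\setminus Q_z$ to the least element of $Q_{Sz}$. Every solution of the first equation then satisfies $u(z)\in Q_z$. The same remark applies to maps $Q_{Sz}\to Q_z$ and the second equation.

\begin{prop}\label{prop:lift}
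The system $Z$ is projective if and only if for every factor map $\pi\colon\Sigma'\to\Sigma$ between SFTs and every homomorphism $\kappa\colon Z\to\Sigma$ there is a homomorphism $\kappa'\colon Z\to\Sigma'$ with $\pi\kappa'=\kappa$.
\end{prop}
\begin{proof}
Assume that lifts exist, and let $c$ be given. Put $\Sigma=(Q^Q)^\Z$ and $\kappa(z)=(c_{S^nz})_n$. Let $\Sigma'$ be the SFT of sequences $(g_n,u_n)_n$ in $Q^Q\times Q$ with $u_{n+1}=g_n(u_n)$. Every finite word lifts, so the projection $\Sigma'\to\Sigma$ is onto. The coordinate $u_0$ of a lift of $\kappa$ solves the first equation. For the second equation use the rule $u_n=g_n(u_{n+1})$.

Conversely, let $Z$ be projective. We may assume that $\Sigma$ and $\Sigma'$ are vertex shifts and that $\pi$ is a one-block map. Write $b\to b'$ for the edges of $\Sigma'$, and put $a(z)=\kappa(z)_0$. For a word $w$ of $\Sigma$, let $F(w)$ be the set of last symbols of the paths of $\Sigma'$ that map to $w$. This set is non-empty because $\pi$ is onto. If $wa$ is a word of $\Sigma$, then
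\[
F(wa)=\{b'\in\pi^{-1}(a): b\to b'\text{ for some }b\in F(w)\}.
\]
Let $Q_z$ be the family of all sets $F(w)$ with $w$ ending in $a(z)$. By the formula above, $F(w)\mapsto F(w\,a(Sz))$ is a well-defined map $Q_z\to Q_{Sz}$. The first equation gives locally constant non-empty sets $F_z\subset\pi^{-1}(a(z))$ such that every $b'\in F_{Sz}$ has a predecessor in $F_z$.

Sending $b'$ to its least predecessor in $F_z$ defines a map $F_{Sz}\to F_z$. The second equation now gives a continuous function $b(z)\in F_z$ with $b(z)\to b(Sz)$ for all $z$. Put $\kappa'(z)=(b(S^nz))_n$.
\end{proof}

A continuous map $c$ from $Z$ to a finite group $G$ is called a \emph{cocycle}. It is a \emph{coboundary} if $c(z)=u(Sz)u(z)^{-1}$ for some continuous $u\colon Z\to G$. Put $c^{(n)}(z)=c(S^{n-1}z)\cdots c(z)$. If $c^{(N)}=1$ on the base $Z_0$ of a cyclic partition of order $N$, then $c$ is a coboundary. Indeed, we can take $u(S^jz)=c^{(j)}(z)$ for $z\in Z_0$ and $0\le j<N$.

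\begin{prop}\label{prop:minimal}
A minimal system $Z$ is projective if and only if every cocycle with values in a finite group is a coboundary.
\end{prop}
\begin{proof}
For necessity, let $G$ act on $Q=G$ by left multiplication. For sufficiency, let $c\colon Z\to Q^Q$ be continuous and put
\[
E_z=\bigcap_{n\ge1}c_{S^{-1}z}\circ\dots\circ c_{S^{-n}z}(Q).
\]
The sets in this intersection are non-empty, decrease with $n$, and are locally constant in $z$. Hence $E_z\ne\emptyset$, $c_z(E_z)=E_{Sz}$, and $E_{z'}\subset E_z$ for all $z'$ near $z$. In particular $E$ is constant near any point at which $|E_z|$ is smallest.

The points near which $E$ is constant therefore form a non-empty open forward invariant set. By minimality this set is $Z$. The set on which $|E_z|$ takes its least value $k$ is then closed and forward invariant, so it also equals $Z$. Thus each $c_z\colon E_z\to E_{Sz}$ is a bijection. Enumerating every $E_z$ in increasing order turns these bijections into a cocycle with values in $\Sym(k)$. If this cocycle equals $u(Sz)u(z)^{-1}$, then the element of $E_z$ with number $u(z)(1)$ solves the first equation in \eqref{eq:proj}.

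The second equation is an equation of the first kind for $S^{-1}$. The hypothesis also holds for $S^{-1}$, as we see by applying it to $z\mapsto c(Sz)^{-1}$. This completes the proof.
\end{proof}

We say that a continuous map $\psi\colon Z\to X$ is \emph{$\delta$-equivariant} if $d(f(\psi(z)),\psi(Sz))<\delta$ for every $z\in Z$.

\begin{thm}\label{thm:trace}
Let $(X,f)$ have the shadowing property. For every $\eps>0$ there is $\delta>0$ with the following property. If $Z$ is projective and $\psi\colon Z\to X$ is $\delta$-equivariant, then there is a homomorphism $\varphi\colon Z\to X$ with $d(\varphi(z),\psi(z))<\eps$ for all $z\in Z$.
\end{thm}
\begin{proof}
Put $\eps_k=2^{-k-3}\eps$ for $k\ge0$. Choose $\delta_k\to0$ so that $\delta_k$ corresponds to $\eps_k$ in Lemma~\ref{lem:natext}, and let $\delta=\delta_0$. Since $Z$ is compact and zero-dimensional, there is a locally constant $\delta_0$-equivariant map $\psi_0$ at distance less than $\eps/2$ from $\psi$.

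Suppose that $\psi_k$ is locally constant and $\delta_k$-equivariant, and let $A$ be its finite range. Choose $0<\gamma<\min\{\eps_k,\delta_{k+1}/2\}$ so that $d(x,y)<\gamma$ implies $d(f(x),f(y))<\delta_{k+1}/2$. Let $B\subset X$ be a finite set meeting every open $\gamma$-ball. Let $\Sigma\subset A^\Z$ be the SFT of all $\delta_k$-pseudo-orbits in $A$, and put
\[
\Sigma'=\{(a,b)\in\Sigma\times B^\Z: d(f(b_n),b_{n+1})<\delta_{k+1}\text{ and }d(a_n,b_n)<2\eps_k\text{ for all }n\}.
\]
This is also an SFT. It projects onto $\Sigma$: given $a\in\Sigma$, take a full orbit $y$ which $\eps_k$-traces $a$, and choose $b_n\in B$ within $\gamma$ of $y_n$.

By Proposition~\ref{prop:lift}, the homomorphism $z\mapsto(\psi_k(S^nz))_n$ lifts to $\Sigma'$. The coordinate $b_0$ of the lift is a locally constant $\delta_{k+1}$-equivariant map $\psi_{k+1}$ within $2\eps_k$ of $\psi_k$. Since $\sum_k2\eps_k=\eps/2$, the maps $\psi_k$ converge uniformly to the required homomorphism.
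\end{proof}

\begin{rem}\label{rem:odometer}
The universal odometer is projective. Indeed, a cocycle $c\colon\Od\to G$ depends only on $t\bmod N$ for some $N$, so $c^{(N|G|)}=1$. Given a $\delta$-pseudo-orbit $(\xi_n)$ of period $p$, apply Theorem~\ref{thm:trace} to $\psi(t)=\xi_{t\bmod p}$. The point $\varphi(0)$ then $\eps$-traces $\xi$, and its orbit closure is an odometer. Together with chain mixing, this gives \cite[Theorem~5.1]{LO13} and the answer to \cite[Question~1]{LO13} found in \cite{LO18}.
\end{rem}

Among aperiodic systems, the class of parameter spaces in Theorem~\ref{thm:trace} cannot be enlarged.

\begin{prop}\label{prop:converse}
Suppose that $Z$ has no periodic points. Assume that for every system $X$ with the shadowing property and every $\eps>0$ there is $\delta>0$ such that each $\delta$-equivariant map $Z\to X$ is within $\eps$ of a homomorphism. Then $Z$ is projective.
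\end{prop}
\begin{proof}
Let $c\colon Z\to Q^Q$ be continuous. Let $X$ be the shift on all arrays $(g_n,m_n,u^1_n,u^2_n,\dots)_{n\in\Z}$, where $g_n\in Q^Q$, $m_n\in\{0,1\}$ and $u_n^j\in Q$, subject to the rule
\[
u^j_{n+1}=g_n(u^j_n)\quad\text{unless}\quad m_{n-j+1}=\dots=m_n=1.
\]
Deleting the rows $u^j$ with $j>k$ maps $X$ onto an SFT $X_k$, so $X$ has shadowing by Theorem~\ref{thm:GM}. Choose $\eps$ so that $\eps$-close points have the same $g_0$ and $m_0$, and take the corresponding $\delta$.

Fix $k$. Since $Z$ is aperiodic and zero-dimensional, there is a clopen set $F$ which meets every orbit and for which $F,SF,\dots,S^kF$ are disjoint (Krieger's marker lemma \cite{K82}). Let $m$ be the indicator function of $F\cup\dots\cup S^{k-1}F$. Let $u$ be constant on $S^kF$, and put $u(Sz)=c_z(u(z))$ when $Sz\notin S^kF$. Return times to $F$ are bounded, so $u$ is well defined and continuous. Reading $(c,m,u,\dots,u)$ along orbits gives a homomorphism $\kappa\colon Z\to X_k$.

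For each block $\kappa(z)_{[-k,k]}$ choose one point of $X$ whose projection has this central block, and call it $\psi(z)$. If $k$ is large, then $\psi$ is $\delta$-equivariant. A homomorphism within $\eps$ of $\psi$ has the same rows $g$ and $m$ as $\kappa$. The row $m$ never contains $k+1$ consecutive ones. Hence the coordinate $u^{k+1}_0$ of this homomorphism solves the first equation in \eqref{eq:proj}. For the second equation, reverse the direction of time in the definitions of $X$ and $u$.
\end{proof}

\section{Projective Toeplitz subshifts}\label{sec:toeplitz}

It is shown in \cite{DL} that an ergodic system of finite entropy with infinitely many rational eigenvalues has a strictly ergodic Toeplitz model. A projective model can exist only if all roots of unity are eigenvalues. We prove that this condition is sufficient. All measure-preserving systems below are invertible and act on standard probability spaces.

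\begin{thm}\label{thm:model}
Let $(\Omega,m,T)$ be an ergodic system of finite entropy such that every root of unity is an eigenvalue. Then it is isomorphic to a strictly ergodic projective Toeplitz subshift with its invariant measure.
\end{thm}
\begin{proof}
By the assumption on eigenvalues there are measurable maps $\theta_p\colon\Omega\to\{0,\dots,p-1\}$ with $\theta_p\circ T\equiv\theta_p+1\pmod p$. By ergodicity we can add constants to them so that $\theta_{p'}\equiv\theta_p\pmod p$ whenever $p\mid p'$. The transformation induced on $\Omega_p=\{\theta_p=0\}$ is $T^p$, so $T^p$ is ergodic on $\Omega_p$.

By Krieger's generator theorem \cite{K70}, an ergodic system of finite entropy has a finite generator $\alpha\colon\Omega\to A$. Fix a positive integer $\lambda$ with $|A|\le2^\lambda$. The \emph{$p$-name} of $\omega$ is the word $\alpha(\omega)\dots\alpha(T^{p-1}\omega)$. Let $m_p$ be its distribution under the normalized measure on $\Omega_p$.

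\smallskip
\emph{Step 1. The codes.}
Put $\Lambda=A\times\{0,1\}^4$. We construct integers $p_n,r_n$, non-empty sets $D_n\subset A^{p_n}$ of good names, and injective maps
\[
\gamma_n\colon D_n\times\{0,1\}^{r_n}\to\Lambda^{p_n}.
\]
The second argument consists of spare bits, which will be used at the next level. We write $B_n$ for the range of $\gamma_n$ and put $\eta_n=1-m_{p_n}(D_n)$. We require that
\begin{equation}\label{eq:ind}
\eta_n\le2^{-n}\qquad\text{and}\qquad r_n>3+\lambda p_n\eta_n.
\end{equation}
Start with $p_0=1$, $r_0=4$, $D_0=A$ and $\gamma_0=\mathrm{id}$.

Suppose that level $n$ has been constructed. Fix $\bar a\in D_n$. For $a\in A^{p_n}$ put $a^*=a$ if $a\in D_n$, and $a^*=\bar a$ otherwise. Let
\[
u_n=\gamma_n(\bar a,10\dots0),\qquad v_n=\gamma_n(\bar a,00\dots0).
\]
For the rest of this step we regard $B_n$ as an alphabet. Let $w_n$ be a word listing each of its letters once.

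There are finitely many homomorphisms from the free monoid over $B_n$ to $\Sym(n+1)$. Let $\chi$ be their product, and let $e$ be the order of the finite group in which $\chi$ takes values. The values of $\chi$ on words of length divisible by $e$ form a subgroup $H$. Since $\chi(u_n^e)=1$, there is a multiple $t$ of $e$ such that every element of $H$ is the value of a word of length exactly $t$. Put $\ell=|B_n|+t+1$, and choose $0<\zeta<2^{-n}$ with $r_n-3>\lambda p_n(\eta_n+\zeta)$.

For a large multiple $q$ of $e$, put $p_{n+1}=qp_n$ and $r_{n+1}=\lfloor2^{-n-1}q\rfloor$. Let $D_{n+1}$ be the set of words $a=a_1\dots a_q$, with $a_i\in A^{p_n}$, such that the empirical distribution of $a_1,\dots,a_q$ is within $\zeta$ of $m_{p_n}$ in the $\ell^1$-norm.

We claim that $\eta_{n+1}\to0$ as $q\to\infty$. Write $p=p_n$ and $R=T^p$, and fix $b\in A^p$. Let $\xi$ be the indicator function of the set of points of $\Omega_p$ with $p$-name $b$, minus $m_p(b)$. The averages $\xi_k=\frac1k\sum_{i<k}\xi\circ R^i$ satisfy
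\[
|\xi_q|\le\frac1q\sum_{i<q}|\xi_k|\circ R^i+\frac{2k}q.
\]
The sets $R^i\Omega_{pq}$, $0\le i<q$, partition $\Omega_p$. So the mean of $|\xi_q|$ over $\Omega_{pq}$ is at most the mean of $|\xi_k|$ over $\Omega_p$ plus $2k/q$. The latter mean tends to $0$ as $k\to\infty$ by the ergodic theorem, and the claim follows.

We can therefore fix $q=q_n$ so large that \eqref{eq:ind} holds at level $n+1$, that $D_{n+1}\neq\emptyset$, and that
\begin{equation}\label{eq:room}
2\ell\le2^{-n-1}q,\qquad (r_n-3)(q-2\ell)\ge\lambda p_n\bigl(2\ell+(\eta_n+\zeta)q\bigr).
\end{equation}
For $a\in D_{n+1}$ and $s\in\{0,1\}^{r_{n+1}}$ define the following word of $q$ letters of $B_n$:
\begin{equation}\label{eq:code}
\gamma_{n+1}(a,s)=u_n^{\ell}\;\gamma_n(a^*_{\ell+1},s_{\ell+1})\cdots\gamma_n(a^*_{q-\ell},s_{q-\ell})\;w_n\,y\,v_n.
\end{equation}
The strings $s_i\in\{0,1\}^{r_n}$ are chosen as follows.
\begin{itemize}
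\item The first bit of $s_i$ is $0$, and the second bit records whether $a_i\in D_n$.
\item The third bits of $s_{\ell+1},\dots,s_{\ell+r_{n+1}}$ spell $s$. All other third bits are $0$.
\item The remaining $(r_n-3)(q-2\ell)$ bits list, in order, those $a_i$ for which $i\le\ell$, or $i>q-\ell$, or $a_i\notin D_n$. We use $\lambda p_n$ bits for each of them and pad with zeros. There is enough room by \eqref{eq:room}.
\end{itemize}
The word $y$ has length $t$ and is chosen last. If $w'$ and $w''$ are the parts of \eqref{eq:code} before and after $y$, then $w''w'$ has length $q-t$, which is divisible by $e$. So we can choose $y$ with $\chi(y)=\chi(w''w')^{-1}$, and then $\chi(w'yw'')=1$.

Since $\gamma_n$ is injective, $a$ and $s$ can be read from \eqref{eq:code}. Thus $\gamma_{n+1}$ is injective. Let $J_n$ be the set of $i\in\{1,\dots,q\}$ with $i\le\ell+r_{n+1}$ or $i>q-\ell$. The construction has the following properties.
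\begin{enumerate}
\item[(a)] Every word of $B_{n+1}$ begins with $u_n$, ends with $v_n$ and contains all letters of $B_n$.
\item[(b)] In a two-sided concatenation of words of $B_{n+1}$, these words begin exactly at the beginnings of the maximal runs of $u_n$ of length at least $\ell$.
\item[(c)] Every homomorphism from the free monoid over $B_n$ to a group of order at most $n+1$ is trivial on $B_{n+1}$.
\item[(d)] We have $|J_n|\le2^{-n}q_n$. For $i\notin J_n$, the $i$-th letter of $\gamma_{n+1}(a,s)$ does not depend on $s$ and has the form $\gamma_n(a_i^*,s')$.
\end{enumerate}

\smallskip
\emph{Step 2. The subshift.}
Let $Z\subset\Lambda^\Z$ be the subshift of all sequences which, for every $n$, are concatenations of words of $B_n$. By (b) and induction these decompositions are unique. Hence the set $Z_n$ of points of $Z$ in which a word of the $n$-th decomposition begins at $0$ is the base of a cyclic partition of order $p_n$.

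A word of $Z$ of length at most $p_{n-1}$ occurs in a word of $B_n$ or in $v_{n-1}u_{n-1}$. By (a) it occurs in every word of $B_{n+1}$, so $Z$ is minimal. Also by (a), there is $x\in\bigcap_nZ_n$ with $x_{[-p_n,p_n)}=v_nu_n$ for all $n$, and this block repeats in $x$ with period $p_{n+1}$. Thus $Z$ is a Toeplitz subshift.

Fix a word $w$ over $\Lambda$. Let $\fr(w,b)$ be the number of occurrences of $w$ in $b$, divided by the length of $b$. Let $n\ge1$. By (d) at the previous level, $\gamma_n(a,s)$ and $\gamma_n(a,0)$ differ in at most a fraction $2^{-n+1}$ of their symbols. Consequently $\gamma_{n+1}(a,s)$ differs from $\gamma_n(a_1^*,0)\cdots\gamma_n(a_q^*,0)$ in at most a fraction $2^{-n+2}$ of its symbols. By the definition of $D_{n+1}$, every $b\in B_{n+1}$ satisfies
\[
\Bigl|\fr(w,b)-\sum_{a\in A^{p_n}}m_{p_n}(a)\fr(w,\gamma_n(a^*,0))\Bigr|\le2^{-n+2}|w|+2^{-n}+\frac{|w|}{p_n}.
\]
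The sum does not depend on $b$, and the right side tends to $0$. So all invariant measures agree on the cylinder of $w$, and $Z$ is strictly ergodic.

Let $c\colon Z\to G$ be a cocycle. Choose $n\geq|G|$ so that $c(x)$ depends only on the coordinates of $x$ in $[-p_{n-1},p_{n-1}]$. If $x\in Z_n$, then the block $b=x_{[0,p_n)}$ is preceded by $v_{n-1}$ and followed by $u_{n-1}$. Hence $c^{(p_n)}(x)=g(b)$ for some function $g\colon B_n\to G$. Applying (c) to the homomorphism generated by $b\mapsto g(b)^{-1}$, we get $c^{(p_{n+1})}=1$ on $Z_{n+1}$. So $c$ is a coboundary, and $Z$ is projective by Proposition~\ref{prop:minimal}.

\smallskip
\emph{Step 3. The isomorphism.}
For $\omega\in\Omega$ let $I_n(\omega)=[-\theta_{p_n}(\omega),p_n-\theta_{p_n}(\omega))$, and let $a^n(\omega)$ be the word $(\alpha(T^j\omega))_{j\in I_n(\omega)}$. The interval $I_{n+1}(\omega)$ splits into $q_n$ consecutive intervals of length $p_n$. Let $i_n(\omega)$ be the position of $I_n(\omega)$ among them. Then $a^n$ has distribution $m_{p_n}$, and $i_n$ is uniformly distributed. By \eqref{eq:ind}, (d) and the Borel--Cantelli lemma, almost every $\omega$ satisfies
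\[
a^n(\omega)\in D_n\quad\text{and}\quad i_n(\omega)\notin J_n\qquad\text{for all large }n.
\]
Since $1,q_n\in J_n$, the intervals $I_n(\omega)$ then increase to $\Z$.

For large $n$, let $b_n(\omega)\in B_n$ be the $i_n(\omega)$-th letter of $\gamma_{n+1}(a^{n+1}(\omega),0)$. By (d), it has the form $\gamma_n(a^n(\omega),s')$. Applying this at level $n+1$ and using (d) again, we see that $b_n(\omega)$ is also the $i_n(\omega)$-th letter of $b_{n+1}(\omega)$. Hence there is a unique $\Phi(\omega)\in Z$ which equals $b_n(\omega)$ on $I_n(\omega)$ for all large $n$.

The map $\Phi$ is measurable. For almost every $\omega$ and all large $n$ we have $I_n(T\omega)=I_n(\omega)-1$ and $b_n(T\omega)=b_n(\omega)$, so $\Phi\circ T=\sigma\circ\Phi$. By uniqueness of the decompositions, $\Phi(\omega)$ determines the intervals $I_n(\omega)$. By injectivity of $\gamma_n$, it determines $a^n(\omega)$ for all large $n$. Since $\alpha$ is a generator, $\Phi$ is injective on a set of full measure. It is therefore an isomorphism onto $Z$ with its unique invariant measure.
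\end{proof}

\begin{cor}\label{cor:entropy}
For every $0\le c<\infty$ there is a strictly ergodic projective Toeplitz subshift $Z_c$ with $h(Z_c)=c$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:model} to the product of $\Od$ and a Bernoulli shift of entropy $c$ (the trivial system if $c=0$), and use the variational principle.
\end{proof}

\section{Specification property and invariant measures}\label{sec:spec}

Theorem~\ref{thm:trace} produces homomorphisms, and we now make them injective. We first do this near a subsystem that is already symbolic. We then use Corollary~\ref{cor:entropy} to find such subsystems.

\begin{lem}\label{lem:near}
Let $(X,f)$ be invertible with the shadowing property, and let $Y\subset X$ be a minimal subsystem which is a subshift. Every projective subshift $Z$ with $h(Z)<h(Y)$ has a copy in any neighborhood $O$ of $Y$.
\end{lem}
\begin{proof}
Let $\iota\colon W\to Y$ be a conjugacy, where $W\subset A^\Z$. Choose $\eps>0$ so that $O$ contains the $\eps$-neighborhood of $Y$, and so that $d(\iota(w),\iota(w'))>2\eps$ whenever $w_0\ne w'_0$. Take $\delta$ from Theorem~\ref{thm:trace}.

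Let $W_n$ be the SFT of sequences all of whose blocks of length $2n+1$ occur in $W$. It is irreducible, because $W$ is minimal, and $h(W_n)\ge h(W)$. For each such block choose one point of $W$ having it as the central block. For $w\in W_n$, let $\bar w$ be the point chosen for $w_{[-n,n]}$ and put $\psi(w)=\iota(\bar w)$. The points $\sigma\bar w$ and $\overline{\sigma w}$ agree on $[-n,n-1]$, so $\psi$ is $\delta$-equivariant when $n$ is large.

By Corollary~\ref{cor:krieger} there is an embedding $\kappa\colon Z\to W_n$. Let $\varphi$ be a homomorphism within $\eps$ of $\psi\kappa$. Then $\varphi(Z)\subset O$. If $z\ne z'$, then $\kappa(z)_i\ne\kappa(z')_i$ for some $i\in\Z$, and hence $\varphi(S^iz)\ne\varphi(S^iz')$. Since $f$ is invertible, $\varphi(z)\ne\varphi(z')$.
\end{proof}

Let $E\subset X^N$ be a finite set, whose elements we regard as words $e=e_0\dots e_{N-1}$. We call $E$ an \emph{$(\eps,\delta)$-family} if all concatenations of its words are $\delta$-pseudo-orbits, and $\max_jd(e_j,e'_j)>2\eps$ for all distinct $e,e'\in E$. For invertible $f$ consider the open set
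\[
V(E,\eps)=\bigcup_{e\in E}\{x\in X:d(f^j(x),e_j)<\eps\text{ for }0\le j<N\}.
\]

\begin{prop}\label{prop:embed}
Let $(X,f)$ be invertible with the shadowing property. For every $\eps>0$ there is $\delta>0$ with the following property. If $E\subset X^N$ is an $(\eps,\delta)$-family and $Z$ is a projective subshift with $Nh(Z)<\log|E|$, then there are a copy $Y$ of $Z$ and a closed set $Y_0\subset V(E,\eps)$ such that
\[
f^N(Y_0)=Y_0\qquad\text{and}\qquad Y=\bigcup_{j=0}^{N-1}f^j(Y_0).
\]
\end{prop}
\begin{proof}
Take $\delta$ from Theorem~\ref{thm:trace}. By Corollary~\ref{cor:entropy} there is a minimal projective subshift $(W,\sigma)$ with $h(Z)<h(W)<\frac1N\log|E|$. Let $W_0$ be the base of a cyclic partition of $W$ of order $N$. By Theorem~\ref{thm:krieger} there is an embedding $\kappa$ of $(W_0,\sigma^N)$ in the full shift $E^\Z$. For $w\in W_0$ and $0\le j<N$, let $\psi(\sigma^jw)$ be the $j$-th term of the word $\kappa(w)_0$. The map $\psi$ is $\delta$-equivariant, so there is a homomorphism $\varphi\colon W\to X$ within $\eps$ of it.

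For $w\in W_0$, the orbit of $\varphi(w)$ $\eps$-traces the concatenation of the words $\kappa(w)_i$, $i\in\Z$. Since the words of $E$ are $2\eps$-separated, $\varphi$ is injective on $W_0$. Thus $P=\varphi(W_0)$ lies in $V(E,\eps)$, and $(P,f^N)$ is conjugate to the minimal subshift $(W_0,\sigma^N)$.

The sets $f^j(P)$ are minimal for $f^N$, so any two of them are equal or disjoint. Hence $\varphi(W)$ is the disjoint union of $P,f(P),\dots,f^{q-1}(P)$ for some divisor $q$ of $N$ with $f^q(P)=P$. It follows that $\varphi(W)$ is zero-dimensional, that $f$ is expansive on it, and that its entropy is $h(W)$. So $\varphi(W)$ is a minimal subshift of entropy greater than $h(Z)$.

Choose disjoint open sets $U_j\supset f^j(P)$, $j\in\Z/q\Z$, with $U_0\subset V(E,\eps)$. Put $V_j=U_j\cap f^{-1}(U_{j+1})$. By Lemma~\ref{lem:near} there is a copy $Y$ of $Z$ in $\bigcup_jV_j$. The sets $Y\cap V_j$ form a cyclic partition of $Y$ of order $q$, and we take $Y_0=Y\cap V_0$.
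\end{proof}

We can now prescribe the subsystem that traces a specification. Recall that a non-trivial weakly mixing system with shadowing has positive entropy \cite[Theorem~4.3]{LO13}.

\begin{thm}\label{thm:spec}
Let $(X,f)$ be weakly mixing with the shadowing property, let $\eps>0$ and let $0<c<h(X)$. There is $M>0$ with the following property. Take points $x_1,\dots,x_k\in X$, integers $0\le a_1\le b_1<\dots<a_k\le b_k$ with $a_i-b_{i-1}\ge M$, an integer $p\ge M+b_k-a_1$, and a projective subshift $Z$ with
\[
h(Z)\le c\Bigl(1-\frac{b_k-a_1}{p}\Bigr).
\]
Then there are a copy $Y$ of $Z$ and a closed set $Y_0$, with $f^p(Y_0)=Y_0$ and $Y=\bigcup_{j<p}f^j(Y_0)$, such that every $z\in Y_0$ satisfies
\[
d(f^{np+j}(z),f^j(x_i))<\eps\qquad\text{for }n\ge0,\ 1\le i\le k,\ a_i\le j\le b_i.
\]
If $Z$ is a Toeplitz subshift, then $z$ can be chosen regularly recurrent, with orbit closure $Y$.
\end{thm}
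\begin{proof}
By Lemma~\ref{lem:natext} we may lift the points $x_i$ to the natural extension and assume that $f$ is invertible. Fix $c<c'<h(X)$. By the variational principle and Theorem~\ref{thm:katok}, after decreasing $\eps$ there is $t_0$ such that for each $t\ge t_0$ there is a $(t,2\eps)$-separated set $\Gamma_t$ with more than $e^{c't}$ points. Take $\delta$ from Proposition~\ref{prop:embed}, and take $M_0$ from chain mixing for this $\delta$. Choose $M\ge M_0$ so that for every $P\ge M$ the number $t=P-2M_0+1$ satisfies $t\ge t_0$ and $c't>cP$.

Put $P=p-(b_k-a_1)$, and let $t$ be as above. For $y\in\Gamma_t$ form a $\delta$-chain indexed by $[a_1,a_1+p]$ as follows. On $[a_i,b_i]$ it equals $f^j(x_i)$, and the gaps between these intervals are filled with fixed $\delta$-chains. From time $b_k$ it goes to $y$ in $M_0$ steps, follows the orbit of $y$ for $t-1$ steps, and returns to $f^{a_1}(x_1)$ in $M_0$ steps. Delete its last term. The resulting words form an $(\eps,\delta)$-family $E\subset X^p$ with
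\[
\log|E|>c't>cP\ge p\,h(Z).
\]
Apply Proposition~\ref{prop:embed}, and replace the set $Y_0$ given there by $f^{-a_1}(Y_0)$. This proves the first assertion. The second follows because every orbit in $Y$ meets $Y_0$.
\end{proof}

\begin{rem}
When $h(Z)=0$, the entropy condition is automatic, and the gaps and periods are restricted just as in \cite[Theorem~5.1]{LO13}. That theorem also gives $d(f^{np+j}(z),f^j(z))<\eps$ at the unspecified times $j$. This property is kept in Remark~\ref{rem:odometer}, but it cannot be added to Theorem~\ref{thm:spec}. For positively expansive $f$ and small $\eps$ it would force $z$ to be periodic.
\end{rem}

\begin{thm}\label{thm:measure}
Let $(X,f)$ have the shadowing property, let $Z$ be a projective subshift, and let $U$ be an open neighborhood of $\mu\in\M_f(X)$. Assume that one of the following holds:
\begin{enumerate}
\item $\mu$ is ergodic and $h(Z)<h_\mu(f)$;
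\item $f$ is transitive, $h(Z)\le h_\mu(f)$ and $h(Z)<h(X)$.
\end{enumerate}
Then there is a copy $Y$ of $Z$ with $\M_f(Y)\subset U$.
\end{thm}
\begin{proof}
In case (2), choose $\mu'$ with $h_{\mu'}(f)>h(Z)$. For small $t>0$, the measure $(1-t)\mu+t\mu'$ lies in $U$ and has entropy greater than $h(Z)$. By Theorem~\ref{thm:dense}, some ergodic measure has the same two properties. So it suffices to treat case (1). By Lemma~\ref{lem:natext} we may assume that $f$ is invertible.

Choose $\tau>0$ so that $U$ contains all invariant measures $\nu$ with $\D(\nu,\mu)\le2\tau$. Fix $c$ and $\beta>0$ with $(1+\beta)h(Z)<c<h_\mu(f)$, and take $\rho$ from Theorem~\ref{thm:katok}. Put $\eps=\min\{\tau,\rho/2\}$ and take $\delta$ from Proposition~\ref{prop:embed}. Let $\mathcal P$ be a finite Borel partition of $X$ into sets of diameter less than $\delta$.

Let $X_n$ be the set of points $x$ for which there is $N\in[n,(1+\beta)n]$ such that $\D(\E_N(x),\mu)<\tau$ and $f^N(x)$ lies in the same element of $\mathcal P$ as $x$. By the ergodic theorem, $\mu(X_n)\to1$. Hence for large $n$ the set $X_n$ contains an $(n,\rho)$-separated set with more than $e^{cn}$ points. At least $e^{cn}/(|\mathcal P|(\beta n+1))$ of these points have the same $N$ and lie in the same element of $\mathcal P$. Their orbit segments of length $N$ form an $(\eps,\delta)$-family $E$, and $\log|E|>Nh(Z)$ if $n$ is large.

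Let $Y$ and $Y_0$ be given by Proposition~\ref{prop:embed}. Every $y\in Y_0$ satisfies $\D(\E_N(y),\mu)<2\tau$. Since $f^N(Y_0)=Y_0$, convexity gives $\D(\E_{kN}(y),\mu)<2\tau$ for all $k\geq1$. Each ergodic measure on $Y$ has a generic point in $Y_0$, so it is within $2\tau$ of $\mu$. By the ergodic decomposition, the same is true of every invariant measure on $Y$.
\end{proof}

The next corollary uses the subshifts $Z_c$ of Corollary~\ref{cor:entropy}, which do not depend on $X$. Each copy of $Z_c$ is strictly ergodic, has entropy exactly $c$, and is the orbit closure of a regularly recurrent point. So the corollary strengthens both \cite[Corollary~5.5]{LO13} and the approximation in \cite[Theorem~B]{LO18} for $c<h(X)$.

\begin{cor}\label{cor:dense}
Let $(X,f)$ be transitive with the shadowing property, and let $0\le c<h(X)$. Every invariant measure of entropy at least $c$ is a limit of measures carried by copies of $Z_c$. In particular, the measures carried by copies of $Z_0$ are dense in $\M_f(X)$.
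\end{cor}

\section{Subsystems forced by the shadowing property}\label{sec:forced}

It remains to show that projectivity is necessary. The next lemma solves one lifting problem over a proper subsystem of a mixing SFT, while preserving mixing and entropy.

\begin{lem}\label{lem:step}
Let $\Delta$ be a mixing SFT and let $K\subsetneq\Delta$ be a non-empty SFT. Let $\kappa\colon K\to\Sigma$ be a homomorphism, and let $\pi\colon\Sigma'\to\Sigma$ be a factor map between SFTs. Then there are a mixing SFT $\Delta'$ with $h(\Delta')=h(\Delta)$, a factor map $\rho\colon\Delta'\to\Delta$, and a homomorphism $\kappa'\colon\rho^{-1}(K)\to\Sigma'$ with $\pi\kappa'=\kappa\rho$.
\end{lem}
\begin{proof}
After passing to higher blocks, we may assume that $\Delta$, $\Sigma$ and $\Sigma'$ are vertex shifts and that $\kappa$ and $\pi$ are one-block maps. Let $A$ be the alphabet of $\Delta$, and let $A_K$ be the set of symbols occurring in $K$. We may also assume that $K$ consists of all points of $\Delta$ with symbols in $A_K$. Then $A_K\ne A$. Every finite path in $A_K$ extends to a point of $K$, so its image under $\kappa$ lifts to a path of $\Sigma'$. Order the alphabet of $\Sigma'$, and put $B_a=\pi^{-1}(\kappa(a))$ for $a\in A_K$.

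Define a graph $\Gamma$ whose vertices are the symbols in $A\setminus A_K$ and the triples $(a,b,L)$ with $a\in A_K$, $b\in B_a$ and $L\subset B_a$. Over each edge $a\to a'$ of $\Delta$ place the following edges.
\begin{itemize}
\item If $a,a'\notin A_K$, the edge $a\to a'$.
\item If $a\notin A_K$ and $a'\in A_K$, the edges $a\to(a',b',L')$ with $L'=\{b''\in B_{a'}:b''<b'\}$.
\item If $a,a'\in A_K$, the edges $(a,b,L)\to(a',b',L')$ with $b\to b'$, where $L'$ consists of those $b''\in B_{a'}$ which either follow an element of $L$, or follow $b$ and satisfy $b''<b'$.
\item If $a\in A_K$ and $a'\notin A_K$, the edges $(a,b,\emptyset)\to a'$.
\end{itemize}

Consider a path of $\Gamma$ that enters the triples and stays there over the symbols $a_1,\dots,a_i$. Its second coordinates $b_1\dots b_i$ form a lift of $\kappa(a_1\dots a_i)$. By induction, its current set $L$ consists of the last symbols of all lexicographically smaller lifts of this word. So the path can leave the triples exactly when $b_1\dots b_i$ is the least lift. It follows that every finite path of $\Delta$ with both ends outside $A_K$ has exactly one lift to $\Gamma$.

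Fix $a_*\notin A_K$, and let $\Delta'$ be the vertex shift of the strongly connected component of $a_*$ in $\Gamma$. For every $n$, the two graphs have the same number of closed paths of length $n$ at $a_*$. Hence $\Delta'$ is mixing and $h(\Delta')=h(\Delta)$. The image of the projection $\rho\colon\Delta'\to\Delta$ contains all periodic points passing through $a_*$. These are dense, so $\rho$ is onto. On $\rho^{-1}(K)$, the second coordinates define $\kappa'$.
\end{proof}

\begin{thm}\label{thm:test}
For every mixing SFT $\Delta_1$ of positive entropy there is a strongly mixing homeomorphism of a Cantor set $X_*$, with the shadowing property and with $h(X_*)=h(\Delta_1)$, such that every proper subsystem of $X_*$ is projective.
\end{thm}
\begin{proof}
We construct mixing SFTs $\Delta_1\leftarrow\Delta_2\leftarrow\cdots$ of equal entropy, connected by factor maps. A \emph{task of level $k$} is a triple $(K,\kappa,\pi)$ as in Lemma~\ref{lem:step}, with $\Delta=\Delta_k$. Up to renaming symbols, each level has countably many tasks. A task of level $k$ pulls back to a task of any level $j\ge k$, because the preimage of $K$ in $\Delta_j$ is a proper non-empty SFT. Obtain $\Delta_{j+1}$ by applying Lemma~\ref{lem:step} to the pullback of one task of level at most $j$. By a diagonal enumeration we can arrange that every task of every level is used.

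Let $X_*=\varprojlim\Delta_k$, with projections $\pr_k$. This system is strongly mixing, zero-dimensional and infinite, so $X_*$ is a Cantor set. Its entropy is $\sup_kh(\Delta_k)=h(\Delta_1)$, and it has the shadowing property by Theorem~\ref{thm:GM}. For every task $(K,\kappa,\pi)$ of level $k$, the homomorphism $\kappa\circ\pr_k$ lifts through $\pi$ on $\pr_k^{-1}(K)$.

Let $Y\ne X_*$ be a subsystem. Let $\kappa\colon Y\to\Sigma$ be a homomorphism, and let $\pi\colon\Sigma'\to\Sigma$ be a factor map between SFTs. The function $y\mapsto\kappa(y)_0$ is locally constant. So for large $k$ we have $\kappa=\kappa_k\circ\pr_k$, where $\kappa_k$ is a sliding block code on $Y_k=\pr_k(Y)$, and moreover $Y_k\ne\Delta_k$.

Let $K$ be the SFT of points of $\Delta_k$ all of whose blocks of length $n$ occur in $Y_k$. If $n$ is large, then $K\ne\Delta_k$. Since $\Sigma$ is of finite type, for large $n$ the local rule of $\kappa_k$ also maps $K$ into $\Sigma$. This gives a task of level $k$ with $Y\subset\pr_k^{-1}(K)$. Hence $\kappa$ lifts through $\pi$, and $Y$ is projective by Proposition~\ref{prop:lift}.
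\end{proof}

We can now prove the two characterizations announced in the introduction.

\begin{thm}\label{thm:main}
Let $(Z,S)$ be an invertible system of finite entropy. The following conditions are equivalent:
\begin{enumerate}
\item every system with the shadowing property and entropy greater than $h(Z)$ contains a copy of $Z$;
\item $Z$ embeds in every strongly mixing Cantor homeomorphism with the shadowing property whose entropy is finite and greater than $h(Z)$;
\item $Z$ is a projective subshift.
\end{enumerate}
If $Z$ is minimal, they are also equivalent to:
\begin{enumerate}
\item[(4)] $Z$ is a subshift, and each of its continuous cocycles with values in a finite group is a coboundary.
\end{enumerate}
\end{thm}
\begin{proof}
$(3)\Rightarrow(1)$ By the variational principle there is an ergodic measure of entropy greater than $h(Z)$. Apply Theorem~\ref{thm:measure}.

$(1)\Rightarrow(2)$ is immediate.

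$(2)\Rightarrow(3)$ Let $\Delta_1$ be a full shift with $h(\Delta_1)>h(Z)$. Since $Z$ embeds in $\Delta_1$, it is a subshift. It also embeds in the system $X_*$ of Theorem~\ref{thm:test}. The image is a proper subsystem because $h(Z)<h(X_*)$, so $Z$ is projective.

For minimal $Z$, the equivalence $(3)\Leftrightarrow(4)$ is Proposition~\ref{prop:minimal}.
\end{proof}

By a \emph{strictly ergodic model} of $(\Omega,m,T)$ in $X$ we mean a strictly ergodic subsystem whose natural extension, with its invariant measure, is isomorphic to $(\Omega,m,T)$.

\begin{thm}\label{thm:JK}
Let $(\Omega,m,T)$ be an ergodic system of finite entropy. The following conditions are equivalent:
\begin{enumerate}
\item it has a strictly ergodic model in every system with the shadowing property and entropy greater than $h_m(T)$;
\item it has a strictly ergodic model in every strongly mixing Cantor homeomorphism with the shadowing property whose entropy is finite and greater than $h_m(T)$;
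\item every root of unity is an eigenvalue of $T$.
\end{enumerate}
Under these conditions, copies of one Toeplitz subshift serve as models in all these systems.
\end{thm}
\begin{proof}
$(3)\Rightarrow(1)$ and the last statement follow from Theorems~\ref{thm:model} and~\ref{thm:main}. The implication $(1)\Rightarrow(2)$ is immediate.

$(2)\Rightarrow(3)$ Take $X_*$ with $h(X_*)>h_m(T)$. A strictly ergodic model in $X_*$ has topological entropy $h_m(T)$, so it is a proper subsystem. It is therefore projective, and its cyclic partitions give the required eigenfunctions.
\end{proof}

\begin{rem}
The system $X_*$ has the specification property. By \cite{Bur}, every aperiodic ergodic system of entropy less than $h(X_*)$ is isomorphic to an invariant measure on $X_*$. Theorem~\ref{thm:test} shows that this measure must have full support unless all roots of unity are eigenvalues. Also, $X_*$ has no periodic points, so none of its powers contains a full shift. Thus the factor maps onto full shifts in \cite[Theorem~4.3]{LO13} cannot be replaced by conjugacies.
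\end{rem}

We close with two examples. The first shows that condition (4) in Theorem~\ref{thm:main} requires more than a factor map onto $\Od$.

\begin{exmp}
Let $W\subset\{0,1\}^\Z$ be the Sturmian subshift coding the rotation by an irrational $\beta\in(0,1)$, so that $w_0=\beta+\{t\}-\{t+\beta\}$ for the point $w$ coding $t$. Let $Z_0$ be the model of $\Od$ from Corollary~\ref{cor:entropy}. The subshift $W\times Z_0$ factors onto $\Od$. With respect to the product measure, the cocycle $(-1)^{w_0}$ is measurably cohomologous to the constant $e^{\pi i\beta}$. This constant is not an eigenvalue, since the eigenvalues are $e^{2\pi i(k\beta+r)}$ with $k\in\Z$ and $r\in\mathbb Q$. So the cocycle is not a coboundary, and $W\times Z_0$ does not embed in $X_*$. Nevertheless, by Theorem~\ref{thm:JK} the product measure has a strictly ergodic model in $X_*$.
\end{exmp}

The strict entropy inequality in Theorems~\ref{thm:main} and~\ref{thm:JK} is needed, since proper subsystems of a mixing SFT have smaller entropy. The second example shows that the restriction to finite entropy is needed too, even when the target has infinite entropy.

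\begin{exmp}
Let $\Delta_1=\{0,1\}^\Z$. Given a mixing SFT $\Delta_k$, choose a non-empty clopen set $C_k\subset\Delta_k$ such that, for each $j\le k$, the projection to $\Delta_j$ of any point of $C_k$ contains all words of $\Delta_j$ of length $k$. A small neighborhood of a transitive point will do. Put
\[
\Delta_{k+1}=\{(x,y)\in\Delta_k\times\{0,\dots,N_k\}^\Z:y_n=0\text{ whenever }\sigma^nx\notin C_k\}.
\]
This is a mixing SFT. Since $C_k$ contains a periodic point, $h(\Delta_{k+1})\ge k$ when $N_k$ is large. The inverse limit is strongly mixing, has the shadowing property and has infinite entropy.

For a proper subsystem $Y$, the set $\pr_k(Y)$ misses $C_k$ for all large $k$. The maps $\pr_{k+1}(Y)\to\pr_k(Y)$ are then conjugacies. So every proper subsystem is a subshift, and in particular has finite entropy.
\end{exmp}

The systems used to prove necessity are zero-dimensional. We do not know whether the same obstruction appears on manifolds.

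\begin{que}
Is there a weakly mixing homeomorphism of a closed manifold of positive dimension, with the shadowing property, in which every embedded subshift is projective?
\end{que}

\end{document}
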